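\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator*{\mean}{mean}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Monochromatic sums and repeated products in $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowen and Sabok asked whether every finite coloring of the rationals contains a monochromatic set $\{x+y,xy,xy^2\}$. We prove that this already holds in the natural numbers, with any power $y^k$ in place of $y^2$. The configuration can be enlarged by two geometric progressions of arbitrary length, but not by a second sum such as $x+2y$. The proof substitutes random primes into a finite Ramsey configuration, and uses the density Hales--Jewett theorem to rule out additive obstructions that vary from place to place. As a corollary, the equation $abc=b^3+c^2$ is partition regular.
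\end{abstract}
\maketitle

\section{Introduction}

We prove that whenever $\N=\{1,2,\dots\}$ is finitely colored, some color contains a set $\{x+y,xy,xy^2\}$. This is the simplest case of a result about sums that share their color with products in which a factor is repeated.

\subsection{Historical background and motivation}

Following Moreira \cite{Moreira}, call a finite family of polynomials \emph{Ramsey} if, for every finite coloring of $\N$, its members take values of a single color at some tuple of natural numbers. The linear families are understood through Rado's theory. Families that mix addition and multiplication are much harder, and even $\{x+y,xy\}$ was out of reach until Moreira showed that
\begin{equation}\label{eq_moreira}
\{xy,\ x,\ x+y,\ x+2y,\ \dots,\ x+\ell y\}
\end{equation}
is Ramsey for every $\ell$.

Much of the later work concerns Hindman's conjecture on $\{x,y,x+y,xy\}$ and, more generally, on finite sums and products. Over $\Q$, the four-term case is due to Bowen and Sabok \cite{BS} and the general case to Alweiss \cite{Alweiss}. A proof over $\N$ appears in a recent preprint of OpenAI \cite{OpenAI}. In another direction, Richter \cite{Richter} found an analytic proof for $\{x+y,xy\}$, and Green and Sawhney \cite{GS} obtained bounds for this pair. Richter and Tsinas \cite{RT} proved a density theorem for $\{x,x+P(y),xy^k\}$ with $P(0)=0$, whose coloring version they attribute to Bowen. Sums and quotients are treated in \cite{DN}.

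In none of these results does $x+y$ appear together with two different products $xy^i$ and $xy^j$ with $i,j\geq1$. Bowen and Sabok posed the first such case as a step towards combining sums with the multiplicative van der Waerden theorem.

\begin{question}[{\cite[Question 6.2]{BS}}]\label{q_BS}
Is there a monochromatic set $\{x+y,xy,xy^2\}$ in every finite coloring of $\Q$?
\end{question}

Over $\N$ this family has a feature that \eqref{eq_moreira} lacks. In Moreira's argument $y$ is an additive return time for a set containing $x$, and further shifts $x+2y,x+3y,\dots$ come at no extra cost. We will see that $\{x+y,x+2y,xy,xy^2\}$ is \emph{not} Ramsey. The color of the sum must therefore be controlled in some other way.

\subsection{Main results}

\begin{theorem}\label{thm_main}
Let $k\geq2$ and $\ell\in\N$. For every finite coloring of $\N$ there are $x,y,z\in\N$, all as large as we please, such that the set
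$$\{x+yz\}\cup\{xyz^i:0\leq i\leq\ell\}\cup\{xy^kz^i:0\leq i\leq\ell\}$$
is monochromatic.
\end{theorem}

Taking $\ell=k$ and renaming $yz$ as $y$ gives the following, which answers Question \ref{q_BS} with $x$ and $y$ natural numbers.

\begin{corollary}\label{cor_triple}
For every $k\geq2$ and every finite coloring of $\N$ there are arbitrarily large $x,y\in\N$ such that $\{x+y,xy,xy^k\}$ is monochromatic.
\end{corollary}

The number of sums is best possible.

\begin{corollary}\label{cor_iff}
Let $k\geq2$ and let $A\subset\N$ be finite and non-empty. The family $\{xy,xy^k\}\cup\{x+cy:c\in A\}$ is Ramsey if and only if $|A|=1$.
\end{corollary}

We also obtain a partition regular cubic equation in three variables.

\begin{corollary}\label{cor_equation}
Every finite coloring of $\N$ has pairwise distinct $a,b,c$ of one color with $abc=b^3+c^2$.
\end{corollary}

Our configurations contain neither $x$ nor $y$ itself, so Theorem \ref{thm_main} does not imply the results of \cite{Moreira} or \cite{OpenAI}. We also do not obtain three powers $xy,xy^2,xy^3$ at once.

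Several ingredients come from earlier work. Logarithmic averages, multiplication by random primes, and the replacement of a color by its local averages on progressions are central to \cite{Richter}. Moving primes between variables before applying Cauchy--Schwarz goes back to K\'atai \cite{Katai}. It is used in \cite{OpenAI} to remove conditions on products, alongside nilsequence models that depend on the location. The induction in Section \ref{sec_config} follows the classical proof of Deuber's theorem \cite{Deuber}. The main new ingredients are the configuration of Proposition \ref{prop_config} and the cancellation in Proposition \ref{prop_box}.

Section \ref{sec_notation} fixes notation and states the results we quote. Sections \ref{sec_config} and \ref{sec_box} contain the combinatorial and the analytic halves of the argument, and Section \ref{sec_proof}, which opens with an outline, joins them. The last two corollaries are proved in Section \ref{sec_applications}.

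\section{Definitions, notation and conventions}\label{sec_notation}

The integers $k\geq2$ and $\ell$ are fixed throughout. We write $e(\theta)=e^{2\pi i\theta}$. For a bounded sequence $\varphi$ we put
$$\mean_h\varphi(h)=\lim_{H\to\infty}\E_{1\leq h\leq H}\varphi(h),\qquad \|\varphi\|=\limsup_{H\to\infty}\E_{1\leq h\leq H}|\varphi(h)|,$$
the first when the limit exists. Two probability laws are \emph{within $\eta$} if their integrals differ by at most $\eta$ on every measurable function bounded by $1$. A \emph{system} is a probability space with an invertible measure preserving map.

\subsection{The logarithmic measure}

Let $\beta\N$ be the Stone--\v Cech compactification of $\N$, with the $\sigma$-algebra generated by its clopen sets. We identify subsets of $\N$ with clopen subsets of $\beta\N$. Fix a non-principal ultrafilter $\mathcal U$ and define a probability measure on $\beta\N$ by
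$$\mu(C)=\lim_{H\to\mathcal U}\frac1{\log H}\sum_{n\in C,\ n\leq H}\frac1n.$$
Maps such as $n\mapsto qn+a$ and $n\mapsto\lfloor\rho n\rfloor$, and residues modulo $q$, extend continuously to $\beta\N\setminus\N$, which has full measure. The shift $S:n\mapsto n+1$ preserves $\mu$. Let $\mu_{a,q}$ be $\mu$ conditioned on the class $a\bmod q$. The following facts are immediate from the definition.
\begin{itemize}
\item If $m$ has law $\mu_{a,q}$, then $dm+b$ has law $\mu_{da+b,dq}$, for $d\in\N$ and $b\in\Z$.
\item If $n$ has law $\mu$ and $0<\rho\leq1$, then $\lfloor\rho n\rfloor$ has law $\mu$.
\item Under $\mu$, an $S$-invariant function is independent of the residue modulo $q$.
\end{itemize}

Let $P_q$ be the conditional expectation onto the $S^q$-invariant sets. For $f\in L^2(\mu)$, the functions $P_qf$ converge in $L^2(\mu)$ as $q$ increases in the divisibility order. We call the limit $P_\infty f$.

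A \emph{harmonic prime} from a finite set $I$ of primes is a random $p\in I$ chosen with probability proportional to $1/p$.

\begin{lemma}[Tur\'an--Kubilius]\label{lem_TK}
Let $a$ be coprime to $q$, and let $p$ be a harmonic prime from a set $I$ of primes congruent to $a\bmod q$, where $\sum_{p\in I}1/p\geq\eta^{-2}$. If $m$ is independent of $p$ and has law $\mu_{1,q}$, then the law of $pm$ is within $\eta$ of $\mu_{a,q}$.
\end{lemma}

\begin{proof}
Put $L=\sum_{p\in I}1/p$. The law of $pm$ has density $L^{-1}\sum_{p\in I}1_{p\mid n}$ with respect to $\mu_{a,q}$. This density has mean $1$ and variance at most $1/L$.
\end{proof}

\subsection{Nilsequences}

By a \emph{nilsequence} we mean a sequence $F(g^h\Gamma)$, where $G$ is a connected, simply connected nilpotent Lie group of step at most $2$, $\Gamma$ is a lattice, $g\in G$, and $F$ is continuous on $G/\Gamma$. It has a \emph{vertical character} if $F$ transforms by a character under $[G,G]$. Every nilsequence is a uniform limit of finite sums of nilsequences with vertical characters. We use the following standard facts; see \cite{HKbook,Leibman}.

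\begin{enumerate}
\item[(N1)] There are countably many pairs $(G,\Gamma)$ up to isomorphism.
\item[(N2)] The closure $X$ of $\{g^h\Gamma:h\in\Z\}$ is a nilmanifold $G'/\Gamma'$, where $G'\subset G$ is generated by its identity component and $g$. The group $G_2'=[G',G']$ acts on $X$ through a free action of a connected torus $\mathsf T$, and the compact abelian group $X/\mathsf T$ is the Kronecker factor. Suppose $F\in C(X)$ transforms by a character $\xi$ of $\mathsf T$. Then $F(g^h\Gamma)$ is almost periodic if $\xi$ is trivial. Otherwise its product with any almost periodic sequence has mean zero.
\item[(N3)] A product of nilsequences evaluated at integer affine forms in two variables has a mean in each variable, and the two iterated means exist and agree.
\end{enumerate}

Call a sequence \emph{linear} if it equals $c\,e(\theta h)$ with $c\neq0$ and $\theta$ irrational. Call it \emph{quadratic} if it is a non-zero nilsequence with a vertical character whose product with every $e(\theta h)$ has mean zero. A sequence of either kind is \emph{pure}. Pure sequences have mean zero on every arithmetic progression.

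\begin{lemma}\label{lem_pure}
Let $u$ be a bounded sequence with mean zero on every arithmetic progression. Suppose that $u$ is a $\|\cdot\|$-limit of nilsequences bounded by $1$. Then $u$ is a $\|\cdot\|$-limit of finite sums $\psi$ of pure sequences with $|\psi|\leq3$.
\end{lemma}

\begin{proof}
By (N2), a nilsequence with a vertical character is almost periodic or quadratic. Approximating the almost periodic ones uniformly by trigonometric polynomials, we find $\psi'=\psi+\psi_0$ with $|\psi'|\leq3/2$ and $\|u-\psi'\|\leq\varepsilon$. Here $\psi$ is a sum of pure sequences and $\psi_0$ is periodic. The values of $\psi_0$ are the means of $\psi'$, and also of $\psi'-u$, on residue classes. So $|\psi_0|\leq3/2$ and $\|\psi_0\|\leq\varepsilon$.
\end{proof}

The next lemma attaches a leading coefficient to a pure sequence. It is a simple instance of the symbol calculus of Green, Tao and Ziegler \cite{GTZ}.

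\begin{lemma}\label{lem_symbol}
Let $\Phi$ be a finite set of pure sequences. There is a map $\xi$ from $\Phi$ to a $\Q$-vector space, vanishing exactly on the linear sequences, with the following property. If $\varphi_1,\dots,\varphi_4\in\Phi$ and $a_i,b_i\in\Z$, then
$$\mean_h\prod_{i=1}^4\varphi_i(a_ih+b_i)\neq0\quad\Longrightarrow\quad\sum_{i=1}^4a_i^2\,\xi(\varphi_i)=0.$$
\end{lemma}

\begin{proof}
Realize all members of $\Phi$ on one product nilmanifold and pass to the orbit closure $X$ of (N2), with base point $x_0$. Each $\varphi\in\Phi$ is $F_\varphi(g^hx_0)$, where $F_\varphi$ transforms by a character $\xi(\varphi)$ of $\mathsf T$. This character is trivial exactly when $\varphi$ is linear. The dual of $\mathsf T$ is torsion free, so it embeds in a $\Q$-vector space.

Suppose that $\xi_0=\sum a_i^2\xi(\varphi_i)\neq0$. Since $\mathsf T$ acts freely on the compact space $X$, there are finitely many $F_s\in C(X)$ with character $\xi_0$ and $\sum_s|F_s|^2=1$. Consider the group
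$$G^*=\{(y^{a_1}u_1,\dots,y^{a_4}u_4,y):y\in G',\ u_i\in G_2'\}.$$
Its orbit through $(g^{b_1}x_0,\dots,g^{b_4}x_0,x_0)$ is compact, being the preimage of a coset of a closed subgroup of $(X/\mathsf T)^5$. Commutators in $G^*$ have the form $(v^{a_1^2},\dots,v^{a_4^2},v)$ with $v\in G_2'$, and so they fix $F_{\varphi_1}\otimes\dots\otimes F_{\varphi_4}\otimes\overline{F_s}$. On the orbit, this function therefore factors through a compact abelian group. Hence
$$\chi_s(h)=\overline{F_s(g^hx_0)}\prod_i\varphi_i(a_ih+b_i)$$
is almost periodic. By (N2), $\prod_i\varphi_i(a_ih+b_i)=\sum_s\chi_s(h)F_s(g^hx_0)$ has mean zero.
\end{proof}

\subsection{Results quoted from the literature}

A \emph{combinatorial line} in $\Sigma^N$ is obtained by fixing the coordinates outside a non-empty \emph{wildcard set} and letting the remaining ones take a common value in $\Sigma$.

\begin{theorem}[Furstenberg--Katznelson \cite{FK}]\label{thm_DHJ}
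For a finite set $\Sigma$, any $\delta>0$ and all large $N$, every subset of $\Sigma^N$ of density at least $\delta$ contains a combinatorial line.
\end{theorem}

This includes the Hales--Jewett theorem. In the next statement $\cZ_2$ is the Host--Kra factor of order $2$. It contains every $T^q$-invariant set. We call a bounded function \emph{uniform} if it is orthogonal to $\cZ_2$.

\begin{theorem}[Host--Kra \cite{HK,HKbook}]\label{thm_HK}
Let $(X,\lambda,T)$ be a system.
\begin{enumerate}
\item[(a)] For bounded $F_1,\dots,F_4$ and integers $c_i$, the mean of $h\mapsto\int\prod_iT^{c_ih}F_i\,d\lambda$ exists. It is zero if the $c_i$ are distinct and some $F_i$ is uniform.
\item[(b)] A uniform function stays uniform when $T$ is replaced by a positive power, when $\lambda$ is replaced by an invariant absolutely continuous probability measure, and when it is lifted to an extension.
\item[(c)] If $|F|\leq1$, then for almost every $x$ the sequence $\E(F\mid\cZ_2)(T^hx)$ is a $\|\cdot\|$-limit of nilsequences bounded by $1$.
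\end{enumerate}
\end{theorem}

The last result is a consequence of the Gowers uniformity of the primes \cite{GT,GTZ}; see \cite{FHK} and \cite[Section 4]{FH}.

\begin{theorem}\label{thm_primes}
Let $c$ be a linear combination of sequences $h\mapsto\int\prod_{i=1}^sT^{ih}F_i\,d\lambda$, where $(X,\lambda,T)$ is a system and the $F_i$ are bounded. Then
$$\lim_{H\to\infty}\E_{p\leq H}\,c(p)=\lim_{W\to\infty}\E_{a\in(\Z/W\Z)^\times}\mean_h c(a+Wh),$$
where $p$ runs over primes and $W$ over products of initial segments of the primes.
\end{theorem}

\section{A finite Ramsey configuration}\label{sec_config}

In this section we work with monomials in commuting formal \emph{letters}. Every letter has a \emph{level} in $\{1,\dots,r\}$. At each level there are \emph{depth letters}, \emph{spreading letters}, and a linearly ordered set of \emph{blocks}. A block $t$ consists of two letters $a_t$ and $b_t$.

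A \emph{point} is a pair $(d,\pi)$ of monomials. It will later become a multiple of $d$ whose size is proportional to $\pi$.

\begin{definition}\label{def_edge}
An \emph{edge of level $j$} is a tuple of monomials $(D,y,z,\Omega,\pi)$ with the following properties.
\begin{enumerate}
\item[(E1)] $y$ is the product of the letters $b_s$ over a non-empty set of blocks of level $j$. The last of these blocks, $t$, is the \emph{leading block}.
\item[(E2)] $z=z_0z_1$, where $z_0$ involves only levels below $j$, and $z_1$ is a non-empty product of distinct spreading letters of level $j$.
\item[(E3)] $\Omega$ is a product of distinct spreading letters of levels above $j$, with at least one from each such level.
\item[(E4)] $D$ involves only levels up to $j$, contains a depth letter of level $j$, and shares no letter with $y$. The exponent of $a_t$ in $D$ is $1$. For every block $s>t$ of level $j$, the exponent of $b_s$ in $D$ is at most $1$.
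\end{enumerate}
The \emph{sum point} of the edge is $(z\Omega,\pi)$. Its \emph{product points} are $(zD\Omega g,\pi g)$ for $g\in\{yz^i,y^kz^i:0\leq i\leq\ell\}$.
\end{definition}

\begin{proposition}\label{prop_config}
For every $r\geq0$ there are finitely many letters on $r$ levels, a finite set $\cE$ of edges, and a non-empty finite set $\cP$ of points containing the points of these edges, such that every $r$-coloring of $\cP$ has an edge in $\cE$ whose sum point and product points share one color.
\end{proposition}

\begin{proof}
For $r=0$ take $\cP=\{(1,1)\}$, which has no $0$-coloring. Suppose that $\cP$ and $\cE$ work for $r$. Let $\omega$ be a new letter and put
$$\Sigma=\{\pi(d\omega)^s:(d,\pi)\in\cP,\ 0\leq s\leq\ell\}.$$
Choose $N$ so that every $(r+1)$-coloring of $\Sigma^N$ has a monochromatic line.

\emph{The letters.} Take $N$ copies of each old letter, of the same kind and level. Order the copies of the blocks lexicographically, first by the old block and then by the number of the copy. Level $r+1$ consists of $N$ copies of $\omega$, which are its spreading letters, one depth letter $\theta$, and blocks $1,\dots,L$, where $L=(r+1)^{|\Sigma|^N}$.

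For non-empty $\sigma\subset\{1,\dots,N\}$, let $\phi_\sigma$ be the multiplicative map sending each old letter, and $\omega$, to the product of its copies numbered by $\sigma$. To a word $(g_1,\dots,g_N)\in\Sigma^N$ we attach the monomial $\prod_s\phi_{\{s\}}(g_s)$. Let $\Lambda$ be the set of these monomials. Put
\begin{align*}
\Delta&=\theta\,a_1\cdots a_L\prod_{(d,\pi)\in\cP}\phi_{\{1,\dots,N\}}(d\omega),\\
u_i&=\Delta\,(b_1\cdots b_i)^k\,b_{i+1}\cdots b_L\qquad(0\leq i\leq L).
\end{align*}

\emph{The edges.} Consider a pair $i<i'$ and a combinatorial line with wildcard set $\sigma$. The monomials attached to the line are $\lambda\phi_\sigma(g)$, $g\in\Sigma$, for a fixed monomial $\lambda$. Set $y=b_{i+1}\cdots b_{i'}$ and $\pi_0=\lambda u_i/y$, so that
\begin{equation}\label{eq_pi0}
\pi_0y=\lambda u_i,\qquad\pi_0y^k=\lambda u_{i'}.
\end{equation}
Define $\iota(d,\pi)=(\phi_\sigma(d\omega),\pi_0\phi_\sigma(\pi))$. For every such pair and line we include edges of two kinds.

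First, for each $(d,\pi)\in\cP$ we put $z=\phi_\sigma(d\omega)$ and include
\begin{equation}\label{eq_newedge}
\big(\pi_0\phi_\sigma(\pi)/z,\ y,\ z,\ 1,\ \pi_0\phi_\sigma(\pi)\big).
\end{equation}
Its first entry is $\lambda\phi_\sigma(\pi)(\Delta/z)(b_1\cdots b_i)^kb_{i'+1}\cdots b_L$, so it is an edge of level $r+1$. Its sum point is $\iota(d,\pi)$. By \eqref{eq_pi0}, each of its product points has the form $(v,v)$, where $v$ is $\lambda\phi_\sigma(g)u_i$ or $\lambda\phi_\sigma(g)u_{i'}$ for some $g\in\Sigma$.

Second, for each old edge $(D,y',z',\Omega,\pi)$ we include
$$\big(\phi_\sigma(D),\ \phi_\sigma(y'),\ \phi_\sigma(z'),\ \phi_\sigma(\Omega\omega),\ \pi_0\phi_\sigma(\pi)\big).$$
If $t$ was the leading block, the new one is the copy of $t$ numbered $\max\sigma$, and (E1)--(E4) persist. The points of this edge are the images under $\iota$ of the points of the old one.

The new set of points consists of the points of all these edges and all points $(vu_i,vu_i)$ with $v\in\Lambda$ and $0\leq i\leq L$.

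\emph{The Ramsey property.} Color the new points with $r+1$ colors. By the choice of $L$, there are $i<i'$ such that $(vu_i,vu_i)$ and $(vu_{i'},vu_{i'})$ have the same color for every $v\in\Lambda$. By the choice of $N$, this color is constant along some line. For this pair and line, all product points of all the edges \eqref{eq_newedge} have that one color. If a point of $\iota(\cP)$ has it too, we are done. Otherwise $\iota(\cP)$ receives at most $r$ colors, and the induction hypothesis gives a monochromatic edge of the second kind.
\end{proof}

\section{Averages over boxes}\label{sec_box}

\subsection{States and boxes}

Fix distinct primes $R_1,\dots,R_N$. A \emph{state} is a pair $(\kappa,\epsilon)\in\{1,2\}^N\times\{0,1\}^N$. We call $\kappa_s$ the \emph{type} of the coordinate $s$. A state determines coprime integers
$$\alpha=\prod_{\epsilon_s=0}R_s^k,\qquad\beta=\prod_{\epsilon_s=1,\ \kappa_s=1}R_s^k\prod_{\epsilon_s=1,\ \kappa_s=2}R_s.$$
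The point of the definition is that $\alpha\beta$ does not depend on the $\epsilon_s$ of type $1$, while $\alpha\beta^k$ does not depend on those of type $2$.

A \emph{box} is a triple $(\kappa,\epsilon^0,\epsilon^1)$, that is, a word of length $N$ over the alphabet $\{1,2\}\times\{0,1\}^2$. For $i,j\in\{0,1\}$, its \emph{corner} $(i,j)$ is the state that uses $\epsilon^i$ on the coordinates of type $1$ and $\epsilon^j$ on those of type $2$. The integers of this corner are denoted $\alpha_{ij},\beta_{ij}$.

A box is \emph{proper} if $\epsilon^0$ and $\epsilon^1$ differ in at least one coordinate of each type. The four ratios $\beta_{ij}/\alpha_{ij}$ of a proper box are distinct. The proportion of improper boxes is at most $2(3/4)^N$.

For a real function $F(\alpha,\beta)$ put
$$\Box F=\E_{\mathrm{box}}\prod_{i,j}F(\alpha_{ij},\beta_{ij}).$$
For fixed $\kappa$, the average is the fourth power of the usual box norm in the two groups of variables. Two applications of Cauchy--Schwarz therefore give, for $|G_1|,|G_2|\leq1$,
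\begin{equation}\label{eq_CS}
\big|\E_{\mathrm{state}}F(\alpha,\beta)G_1(\alpha\beta)G_2(\alpha\beta^k)\big|^4\leq\Box F.
\end{equation}
If $N_0\leq N$, then fixing the last $N-N_0$ coordinates of the box, and applying the Gowers--Cauchy--Schwarz and arithmetic--geometric mean inequalities, gives
\begin{equation}\label{eq_monotone}
\Box F\leq\E_{\alpha',\beta'}\,\Box\big[(\alpha,\beta)\mapsto F(\alpha\alpha',\beta\beta')\big].
\end{equation}
Here $(\alpha',\beta')$ comes from a random state of the last $N-N_0$ primes, and the boxes on the right use the first $N_0$ primes.

\subsection{Sequences with no periodic part}

Let $Y=[-1,1]^\Z$, with the shift again denoted by $S$. An $S$-invariant probability measure $\nu$ on $Y$ is \emph{aperiodic} if the function $u\mapsto u(0)$ is orthogonal to every $S^q$-invariant function, for every $q\in\N$.

In the following proposition the sequences at different corners may be coupled in any way. Only their individual laws are prescribed.

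\begin{proposition}\label{prop_box}
Let $\nu$ be aperiodic, $\varepsilon>0$ and $C_0\geq1$. There is $N_0(\nu,\varepsilon,C_0)$ such that the following holds for $N\geq N_0$, any distinct primes $R_1,\dots,R_N$, and any $d\in\N$.

Let $(X,\lambda,T)$ be a system. For each $\alpha$ arising from a state, let $x\mapsto u^x_\alpha\in Y$ be a measurable map such that
\begin{enumerate}
\item[(i)] $u_\alpha^{Tx}=S^{\alpha d}u_\alpha^x$;
\item[(ii)] $S^hu_\alpha^x$ has law $\nu$ when $x$ has law $\lambda$ and $h$ is independent and uniform in $\{0,\dots,\alpha d-1\}$.
\end{enumerate}
Let $E$ be a common multiple of the numbers $\alpha d$. Let $a$ be a finitely supported random integer such that
\begin{enumerate}
\item[(iii)] for every state, $\beta a$ lies in each class modulo $\alpha d$ with probability at most $C_0/(\alpha d)$.
\end{enumerate}
For each box put $c(h)=\int\prod_{i,j}u^x_{\alpha_{ij}}(\beta_{ij}h)\,d\lambda(x)$. Then
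$$\E_{\mathrm{box}}\E_a\Big|\mean_hc(a+Eh)\Big|\leq\varepsilon.$$
\end{proposition}

The proof rests on a piece of linear algebra.

\begin{lemma}\label{lem_linear}
Consider a combinatorial line of boxes whose fixed coordinates form a proper box, and let $s\in\{1,2\}$. For each corner $(i,j)$, let $\zeta_{ij}$ be a function from $\N$ to a $\Q$-vector space. Suppose that every box of the line satisfies
\begin{equation}\label{eq_two}
\sum_{i,j}\alpha_{ij}^s\,\zeta_{ij}(\alpha_{ij})=0,\qquad\sum_{i,j}\beta_{ij}^s\,\zeta_{ij}(\alpha_{ij})=0.
\end{equation}
Then $\zeta_{ij}(\alpha_{ij})=0$ at every corner of every box of the line.
\end{lemma}

\begin{proof}
In this proof $\alpha_{ij},\beta_{ij}$ denote the contributions of the fixed coordinates, and $R>1$ is the product of the wildcard primes. Write $(\beta_{ij}/\alpha_{ij})^s=\sigma_i\tau_j$ with positive rationals $\sigma_0\neq\sigma_1$ and $\tau_0\neq\tau_1$. We must show that the arrays
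$$U_{ij}=\alpha_{ij}^s\,\zeta_{ij}(\alpha_{ij}),\qquad V_{ij}=(R^k\alpha_{ij})^s\,\zeta_{ij}(R^k\alpha_{ij})$$
vanish. The wildcard values $(1,1,1)$ and $(1,0,0)$ show that both $Z=U$ and $Z=V$ satisfy
\begin{equation}\label{eq_Z}
\sum Z_{ij}=0,\qquad\sum\sigma_i\tau_jZ_{ij}=0.
\end{equation}
For such an array put
\begin{align*}
A_1(Z)&=Z_{00}+Z_{01},& B_1(Z)&=\sigma_0(\tau_0Z_{00}+\tau_1Z_{01}),\\
A_2(Z)&=Z_{00}+Z_{10},& B_2(Z)&=\tau_0(\sigma_0Z_{00}+\sigma_1Z_{10}).
\end{align*}
The sums $w_i=\sum_j\tau_jZ_{ij}$ satisfy $\sigma_0w_0+\sigma_1w_1=0$ and $w_0+w_1=(\tau_0-\tau_1)A_2(Z)$. Solving for $w_0$, and then arguing symmetrically, we get
\begin{equation}\label{eq_AB}
B_1=\frac{\sigma_0\sigma_1(\tau_0-\tau_1)}{\sigma_1-\sigma_0}A_2,\qquad B_2=\frac{\tau_0\tau_1(\sigma_0-\sigma_1)}{\tau_1-\tau_0}A_1.
\end{equation}
In view of \eqref{eq_Z}, the wildcard values $(1,0,1)$ and $(2,0,1)$ give, respectively,
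\begin{align*}
A_1(V)&=A_1(U),&B_1(V)&=R^{2ks}B_1(U),\\
A_2(V)&=A_2(U),&B_2(V)&=R^{(k+1)s}B_2(U).
\end{align*}
Comparing with \eqref{eq_AB}, we find that $A_1$ and $A_2$ vanish on both arrays. So $Z_{ij}=(-1)^{i+j}Z_{00}$ for $Z=U,V$. The second equation in \eqref{eq_Z} now reads $(\sigma_0-\sigma_1)(\tau_0-\tau_1)Z_{00}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_box}]
Let $\varepsilon'=\varepsilon/(200C_0)$, and choose $N'$ such that $2(3/4)^{N'}<\varepsilon'/2$. We take $N\geq N'$.

Let $\tilde F:Y\to[-1,1]$ be a Borel version of the conditional expectation of $u\mapsto u(0)$ on the factor $\cZ_2$ of $(Y,\nu,S)$. Write $\tilde u(h)=\tilde F(S^hu)$. For fixed $a$, the sequence $h\mapsto c(a+Eh)$ has the form in Theorem \ref{thm_HK}(a), with exponents $\beta_{ij}E/(\alpha_{ij}d)$. By (i) and (ii), the law of any shift of $u_\alpha^x$ is $S^{\alpha d}$-invariant and absolutely continuous with respect to $\nu$. So for a proper box, Theorem \ref{thm_HK}(a,b) lets us replace each $u$ by $\tilde u$ without changing the mean. By the ergodic theorem, $c(h)$ is thereby replaced by $\int c_x(h)\,d\lambda(x)$, where
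$$c_x(h)=\mean_l\prod_{i,j}\tilde u^x_{\alpha_{ij}}(\alpha_{ij}dl+\beta_{ij}h).$$

Let $Y_K$ be the set of $u\in Y$ for which there is a sum $\psi$ of at most $K$ pure sequences with $|\psi|\leq3$ and $\|\tilde u-\psi\|\leq\varepsilon'$. This set is shift invariant. By (N1) it is analytic, hence $\nu$-measurable. Since $\nu$ is aperiodic, almost every $\tilde u$ has mean zero on every progression. By Theorem \ref{thm_HK}(c) and Lemma \ref{lem_pure}, we can fix $K=K(\nu,\varepsilon')$ with $\nu(Y_K)\geq1-\varepsilon'$. By (ii), each $u_\alpha^x$ lies in $Y_K$ with probability at least $1-\varepsilon'$.

Fix $x$ such that all the $c_x(h)$ exist. For every $\alpha$ with $u_\alpha^x\in Y_K$, choose one approximant $\psi_\alpha=\sum_v\varphi_{\alpha,v}$ as above, where $1\leq v\leq K$. Call a box \emph{good} if it is proper and $u^x_{\alpha_{ij}}\in Y_K$ at all four corners. For a good box, define $c_x'$ in the same way as $c_x$, with $\psi_\alpha$ in place of $\tilde u_\alpha^x$. Replacing one factor at a time and using (iii), we get for every $h$
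\begin{equation}\label{eq_approx}
\E_a|c_x(a+Eh)-c_x'(a+Eh)|\leq4\cdot3^3\,C_0\varepsilon'.
\end{equation}
Call a good box \emph{active} if $\mean_hc_x'(a+Eh)\neq0$ for some $a$.

We claim that if $N$ is large in terms of $K$ and $\varepsilon'$, then the proportion of active boxes is at most $\varepsilon'$. Suppose not. For each active box there are an integer $a$ and indices $v_{ij}\leq K$ such that
\begin{equation}\label{eq_active}
\mean_h\mean_l\prod_{i,j}\varphi_{\alpha_{ij},v_{ij}}\big(\alpha_{ij}dl+\beta_{ij}(a+Eh)\big)\neq0.
\end{equation}
By the pigeonhole principle we can fix the indices $v_{ij}$, and a proper box on the first $N'$ coordinates, so that \eqref{eq_active} holds for a proportion at least $\varepsilon'/(2K^4)$ of its completions. By Theorem \ref{thm_DHJ}, it holds for every box of a combinatorial line whose fixed coordinates form a proper box. The integer $a$ may depend on the box.

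Apply Lemma \ref{lem_symbol} to the set of all the $\varphi_{\alpha,v}$. By \eqref{eq_active}, the mean in $l$ is non-zero for some $h$. By (N3), the mean in $h$ is also non-zero for some $l$. Hence \eqref{eq_two} holds along the line with $s=2$ and $\zeta_{ij}(\alpha)=\xi(\varphi_{\alpha,v_{ij}})$. By Lemma \ref{lem_linear}, all the sequences that occur in \eqref{eq_active} along the line are linear.

Now let $\zeta_{ij}(\alpha)\in\R/\Q$ be the frequency of $\varphi_{\alpha,v_{ij}}$. Then \eqref{eq_active} gives \eqref{eq_two} with $s=1$. By Lemma \ref{lem_linear} again, the frequencies are rational. This contradicts the definition of a linear sequence and proves the claim.

The claim and \eqref{eq_approx} give
$$\limsup_{H\to\infty}\E_{\mathrm{box}}1_{\mathrm{good}}\,\E_a\big|\E_{h\leq H}c_x(a+Eh)\big|\leq\varepsilon'+108C_0\varepsilon'.$$
Integrate over $x$ using Fatou's lemma. Improper boxes contribute at most $\varepsilon'$, and proper boxes that are not good contribute at most $4\varepsilon'$. The total is less than $\varepsilon$.
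\end{proof}

\subsection{Periods with only large prime factors}

A limiting argument turns Proposition \ref{prop_box} into an estimate for periodic functions. It matters here that the number of primes does not depend on the functions.

\begin{corollary}\label{cor_periodic}
For every $\varepsilon>0$ there is $N$ such that the following holds when $R_1,\dots,R_N$ are the first $N$ primes. Let $Q$ be coprime to $R_1\cdots R_N$. Let $(\gamma_\alpha)$ be identically distributed, not necessarily independent, random functions $\Z/Q\Z\to[-1,1]$, each with average zero over $\Z/Q\Z$. Let $w\in\Z/Q\Z$ and $v\in(\Z/Q\Z)^\times$ be uniform, independent of each other and of $(\gamma_\alpha)$. Then
$$\E\,\Box\big[(\alpha,\beta)\mapsto\gamma_\alpha(\alpha w+\beta v)\big]\leq\varepsilon.$$
\end{corollary}

\begin{proof}
Suppose that there is a counterexample for every $N$, with modulus $Q_N$. The law $\nu_N$ of the sequence $(\gamma_\alpha(w+vh))_{h\in\Z}$ is shift invariant and does not depend on $\alpha$. Pass to a subsequence along which $\nu_N\to\nu$ weakly.

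Any fixed $h\geq1$ is coprime to $Q_N$ for large $N$. By Parseval's identity and the formula for Ramanujan sums,
$$\Big|\int u(0)u(h)\,d\nu_N\Big|\leq\max_{j\not\equiv0\ (Q_N)}\big|\E_v\,e(jv/Q_N)\big|\leq1/R_N.$$
So the coordinates are pairwise orthogonal under $\nu$. By the mean ergodic theorem, $\nu$ is aperiodic.

Let $N_0=N_0(\nu,\varepsilon/2,1)$. For $N\geq N_0$, inequality \eqref{eq_monotone} gives $\alpha',\beta'$ for which the expected box average over the first $N_0$ primes still exceeds $\varepsilon$. Replacing $(\alpha'w,\beta'v)$ by $(w,v)$ does not change its law. Put $u_\alpha(h)=\gamma_{\alpha\alpha'}(\alpha w+vh)$. Each $u_\alpha$ has law $\nu_N$. The substitution $w\mapsto w+v$ shows that their joint law is invariant under $(u_\alpha)\mapsto(S^\alpha u_\alpha)$. The substitution $v\mapsto hv$ shows that
$$\E\,\E_{\mathrm{box}}\prod_{i,j}u_{\alpha_{ij}}(\beta_{ij}h)>\varepsilon$$
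whenever $h$ is coprime to $Q_N$.

A weak limit of the joint laws satisfies (i) and (ii) of Proposition \ref{prop_box} with $d=1$, and has $\E_{\mathrm{box}}c(h)\geq\varepsilon$ for all $h\geq1$. This contradicts the proposition, applied with $a$ uniform modulo $E$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Outline of the proof}

We replace the letters of Proposition \ref{prop_config} by random integers. The product points of an edge become the numbers $xyz^i$ and $xy^kz^i$. The sum point becomes a number that lies near $x+yz$, in the same class modulo a large integer $M$. The Ramsey property then shows that, with positive probability, the products share a color which has positive local density in the class of $x+yz$.

It remains to pass from this local density to the actual color of $x+yz$. The leading block contributes a factor $\alpha$ to $x$ and a factor $\beta p$ to $y$, where $p$ is a large prime. Inequality \eqref{eq_CS} removes the conditions on the products, and the average over $p$ brings us to the setting of Section \ref{sec_box}.

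\subsection{The random substitution}

Fix a coloring of $\N$ with $r$ colors, and take $\cP$ and $\cE$ from Proposition \ref{prop_config}. Put
$$\delta=\frac1{4r|\cE|},\qquad\varepsilon=(\delta^2/2)^4.$$
Let $N_1$ be given by Corollary \ref{cor_periodic}, and let $M_0$ be the product of the first $N_1$ primes. For each color $C$, let $\nu_C$ be the law under $\mu$ of the sequence $\big((1_C-P_\infty1_C)(n+h)\big)_{h\in\Z}$. It is aperiodic.

Let $0<\eta<1/2$ be small. Constants in $O(\cdot)$ depend only on $\cP$ and $\cE$.

We assign values to the letters one level at a time, and use the same symbol for a monomial and its value. Suppose that the letters of levels below $j$ have been sampled. Conditionally on them, we proceed as follows.

\begin{enumerate}
\item \emph{Depth letters.} Let $G_j$ be the product of $M_{j-1}$ and all values assigned so far. Choose a power $M_j$ of $G_j$, and an integer $Q_j$ coprime to it, such that
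\begin{equation}\label{eq_MQ}
z_0M_{j-1}\mid M_j,\qquad\|P_\infty1_C-P_{M_jQ_j}1_C\|_{L^1(\mu)}\leq\frac\eta{z_0M_{j-1}}
\end{equation}
for every color $C$ and every edge of level $j$. This is possible because every integer divides some product of a power of $G_j$ and an integer coprime to $G_j$. Each depth letter of level $j$ gets the value $M_j$.

\item \emph{Spreading letters.} For each of these, choose uniformly a reduced class modulo $M_j$ that is $1\bmod M_{j-1}$. The value of the letter is a harmonic prime from a finite set of primes in that class with $\sum1/p\geq\eta^{-2}$.

\item \emph{States.} Choose $N\geq N_1$ with $N\geq N_0(\nu_C,\varepsilon,2zM_j)$ for all colors $C$ and all possible values of $z$ in edges of level $j$. Give each block $t$ its own primes $R_1,\dots,R_N\equiv1\bmod M_j$. By Dirichlet's theorem we may require that, for $s\leq N_1$, the prime $R_s$ is congruent modulo $Q_j$ to the $s$-th prime. Choose a uniform state for these primes, with integers $\alpha_t,\beta_t$.

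\item \emph{Large primes.} For each block $t$ in order, let $p_t$ be a harmonic prime from the primes $p\equiv1\bmod M_j$ in an interval $[H_t,H_t']$. Put $a_t=\alpha_t$ and $b_t=\beta_tp_t$.
\end{enumerate}

The sets of primes used for different purposes are disjoint, and all these primes exceed $M_jQ_j$. We take them so large that, in every outcome, the reciprocals of the primes selected at all levels sum to at most $\eta$. Given the lower levels, the random choices at level $j$ are independent.

It remains to specify $H_t'$. We require that $\sum1/p\geq\eta^{-2}$ over the range of $p_t$. Below we also use that $p_t$ equidistributes among the reduced classes that are $1\bmod M_j$, to certain moduli, and that the averages \eqref{eq_primelimit} converge as $H_t'\to\infty$. These moduli and averages involve only the lower levels, the data of steps (1)--(3), and the primes $p_s$ with $s<t$. Those have finitely many possible values. So we can take $H_t'$ so large that every one of these limits is attained to within $\eta$.

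Once all letters are sampled, let $B$ be the largest value of $\pi$ over the points $(d,\pi)\in\cP$. Let $n$ be an independent element of $\beta\N$ with law $\mu$, and define
$$\langle d,\pi\rangle=d\Big(M_r\Big\lfloor\frac{\pi n}{dB}\Big\rfloor+1\Big).$$
Given the letters, $\langle d,\pi\rangle/d$ has law $\mu_{1,M_r}$. For an edge of level $j$ put
$$x=\langle zD\Omega,\pi\rangle,\qquad V=\langle z\Omega,\pi\rangle.$$
Since $\langle dg,\pi g\rangle=g\langle d,\pi\rangle$, the product points become $xyz^i$ and $xy^kz^i$.

For fixed values of the letters and $n\in\N$, both $x$ and $V$ differ from $M_r\pi n/B$ by a bounded amount. Modulo $M_j$ we have $x\equiv0$ and $y\equiv\Omega\equiv1$. Hence $V-(x+yz)$ is a bounded multiple of $M_j$, and almost surely
\begin{equation}\label{eq_same}
P_{M_j}1_C(V)=P_{M_j}1_C(x+yz).
\end{equation}

\begin{lemma}\label{lem_laws}
Fix an edge of level $j$ with leading block $t$, and condition on the levels below $j$. Write $M=M_j$ and $(\alpha,\beta,p)=(\alpha_t,\beta_t,p_t)$. Let $y_1=y/b_t$, and let $D_1$ be obtained from $D$ by removing $a_t$ and the primes $p_s$ of the blocks $s>t$ of level $j$.
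\begin{enumerate}
\item[(a)] The law of $(x,y,z)$ is within $O(\eta)$ of that of
$$(z\alpha D_1m,\ \beta y_1p,\ z),$$
where $m$ has law $\mu_{1,M}$, and $m$, $p$, $(\alpha,\beta)$, $(z,y_1,D_1)$ are independent.
\item[(b)] The laws of $V$ and of $x+yz$ are within $O(\eta)$ of $\mu_{z_0,z_0M_{j-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the levels below some $i$. By Lemma \ref{lem_TK}, multiplication by a spreading letter of level $i$ takes $\mu_{1,M_i}$, to within $\eta$, to $\mu_{1,M_{i-1}}$ conditioned on coprimality with $M_i$. The primes that divide $M_i$ but not $M_{i-1}$ have reciprocal sum at most $\eta$, so this conditioning costs only $O(\eta)$. By the same lemma, each further spreading letter of level $i$ preserves $\mu_{1,M_{i-1}}$ to within $\eta$. Thus:
\begin{quote}
$(*)$ multiplication by a non-empty product of distinct spreading letters of level $i$ takes $\mu_{1,M_i}$ to within $O(\eta)$ of $\mu_{1,M_{i-1}}$.
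\end{quote}

Apply $(*)$ for $i=r,r-1,\dots,j+1$, using (E3). Given the levels up to $j$, we find that $x/(zD)$ and $V/z$ each have law within $O(\eta)$ of $\mu_{1,M}$. One more application of $(*)$, to $z_1$, proves (b) for $V$.

A prime $p_s$ with $s>t$ occurs at most once in $D$, and not at all in $y$ or $z$. Lemma \ref{lem_TK} absorbs it into the factor with law $\mu_{1,M}$. This proves (a).

Finally, $M$ divides $D_1$, while $\beta y_1$ is coprime to $\alpha D_1$ and is $1\bmod M$. As $p$ varies, the class of $\alpha D_1+\beta y_1p$ modulo $\alpha D_1M$ is therefore within $\eta$ of uniform among the reduced classes that are $1\bmod M$. So, for any fixed values of the other variables, the law of $\alpha D_1m+\beta y_1p$ is within $\eta$ of $\mu_{1,M}$ conditioned on coprimality with $\alpha D_1$. It is thus within $O(\eta)$ of $\mu_{1,M}$. Together with (a) and $(*)$, this proves (b) for $x+yz$.
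\end{proof}

\subsection{The main term}

By \eqref{eq_MQ}, the density of $\mu_{z_0,z_0M_{j-1}}$ with respect to $\mu$ is $S^{M_j}$-invariant. So this measure gives mass at most $\delta$ to the set $C\cap\{P_{M_j}1_C<\delta\}$. By Lemma \ref{lem_laws}(b), the probability that $V$ lies in this set for some edge and some color is at most $r|\cE|\delta+O(\eta)$. For small $\eta$ this is at most $1/2$.

In every outcome, the colors of the $\langle d,\pi\rangle$ form an $r$-coloring of $\cP$, so some edge is monochromatic. There are $r|\cE|=1/(4\delta)$ choices of an edge and a color. Hence we can fix an edge, of level $j$ say, and a color $C$ such that, with probability at least $2\delta$, the edge is monochromatic in color $C$ and $P_{M_j}1_C(V)\geq\delta$.

Write $M=M_j$, $Q=Q_j$, and
$$\Pi=\prod_{i=0}^\ell1_C(xyz^i)\,1_C(xy^kz^i).$$
By \eqref{eq_same},
\begin{equation}\label{eq_mainterm}
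\E\big[\Pi\cdot P_M1_C(x+yz)\big]\geq2\delta^2.
\end{equation}

\subsection{The error terms}

Decompose $1_C=P_M1_C+f_1+f_2+f_3$, where
$$f_1=P_\infty1_C-P_{MQ}1_C,\qquad f_2=P_{MQ}1_C-P_M1_C,\qquad f_3=1_C-P_\infty1_C.$$
Each $f_i$ takes values in $[-1,1]$. We estimate $\E[\Pi\cdot f_i(x+yz)]$ conditionally on the levels below $j$, with bounds that do not depend on those levels.

The density of $\mu_{z_0,z_0M_{j-1}}$ is at most $z_0M_{j-1}$. So Lemma \ref{lem_laws}(b) and \eqref{eq_MQ} give
\begin{equation}\label{eq_f1}
\E|f_1(x+yz)|=O(\eta).
\end{equation}

For $f\in\{f_2,f_3\}$ we pass to the model of Lemma \ref{lem_laws}(a), at a cost of $O(\eta)$, and fix $z,y_1,D_1$. Given $m$ and $p$, the weight $\Pi$ is a function of $\alpha\beta$ times a function of $\alpha\beta^k$. By \eqref{eq_CS} and Jensen's inequality,
\begin{equation}\label{eq_afterCS}
\big|\E[\Pi\cdot f(x+yz)]\big|^4\leq\E_{m,p}\,\Box\big[(\alpha,\beta)\mapsto f(\alpha zD_1m+\beta zy_1p)\big].
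\end{equation}
From now on we write $m=Mn+1$, where $n$ has law $\mu$.

\medskip
\emph{The term $f_2$.} Before applying \eqref{eq_CS}, we also fix the state of the primes $R_s$ with $s>N_1$ and absorb their contributions into $D_1$ and $y_1$. The boxes in \eqref{eq_afterCS} then have $N_1$ coordinates.

The function $f_2$ is $S^{MQ}$-invariant. So for almost every $n'\in\beta\N$ we can define $\gamma^{n'}:\Z/Q\Z\to[-1,1]$ by $\gamma^{n'}(w)=f_2(n'+h)$, where $h$ is any integer with
$$n'+h\equiv z\pmod M,\qquad n'+h\equiv w\pmod Q.$$
The map $n'\mapsto\gamma^{n'}$ is $S$-invariant, and $\gamma^{n'}$ has average zero because $P_Mf_2=0$. Put $\gamma_\alpha=\gamma^{\alpha zD_1m}$. The argument of $f$ in \eqref{eq_afterCS} is $z\bmod M$, so
$$f_2(\alpha zD_1m+\beta zy_1p)=\gamma_\alpha(\alpha w+\beta v),\qquad w=zD_1m,\quad v=zy_1p.$$

By invariance, every $\gamma_\alpha$ has the law of $\gamma^{n'}$ under $\mu$. The family $(\gamma_\alpha)$ is unchanged by $n\mapsto n+1$, so it is independent of $n\bmod Q$. Since $z$, $D_1$, $y_1$ and $M$ are coprime to $Q$, the residue $w$ is uniform, and $v$ is within $\eta$ of a uniform unit. Modulo $Q$, the numbers $\alpha,\beta$ agree with those formed from the first $N_1$ primes. By Corollary \ref{cor_periodic}, the right side of \eqref{eq_afterCS} is at most $\varepsilon+\eta$.

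\medskip
\emph{The term $f_3$.} Here we use all $N$ coordinates. Put $d=zD_1M$ and
$$u^n_\alpha(h)=f_3\big(\alpha zD_1(Mn+1)+h\big).$$
These maps satisfy (i) and (ii) of Proposition \ref{prop_box} for the system $(\beta\N\setminus\N,\mu,S)$ and the measure $\nu_C$. In the notation of that proposition, the right side of \eqref{eq_afterCS} is $\E_{\mathrm{box}}\E_p\,c(zy_1p)$.

Let $E_0$ be a common multiple of the numbers $\alpha d$. Let $T$ be the map of the tower of height $E_0$ over $S$, so that $T^{E_0}=S\times\mathrm{id}$. On each class modulo $E_0$, the sequence $h\mapsto c(zy_1h)$ agrees with a sequence of the form $\int\prod_iT^{ih}F_i$. The indicator of such a class is a combination of characters, and each character is supplied by taking the product with a rotation of $\Z/E_0\Z$. Theorem \ref{thm_primes} therefore applies to $1_{h\equiv1\ (M)}\,c(zy_1h)$. With partial summation, it gives
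\begin{equation}\label{eq_primelimit}
\lim_{H_t'\to\infty}\E_p\,c(zy_1p)=\lim_{W\to\infty}\E_b\,\mean_hc(zy_1b+zy_1E_0Wh),
\end{equation}
where $b$ is uniform among the reduced classes modulo $E_0W$ that are $1\bmod M$.

For every state, $\beta y_1b$ is uniform among the reduced classes modulo $\alpha D_1M$ that are $1\bmod M$. There are at least $(1-\eta)\alpha D_1$ of these. So $a=zy_1b$ satisfies (iii) with $C_0=2zM$. By the choice of $N$, Proposition \ref{prop_box} applies with $E=zy_1E_0W$ for every $W$. The right side of \eqref{eq_afterCS} is again at most $\varepsilon+\eta$.

\medskip
\emph{Conclusion.} Combining these two estimates with \eqref{eq_mainterm} and \eqref{eq_f1}, we get
$$\E\big[\Pi\cdot1_C(x+yz)\big]\geq2\delta^2-2(\varepsilon+\eta)^{1/4}-O(\eta).$$
The right side tends to $\delta^2$ as $\eta\to0$, so it is positive for small $\eta$. For some values of the letters, the clopen set of $n$ for which $x+yz$ and all the products lie in $C$ then has positive measure. It therefore contains infinitely many natural numbers, and these give arbitrarily large $x$. Since $y,z\geq1/\eta$, Theorem \ref{thm_main} is proved.\qed

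\section{Ramsey theoretic applications}\label{sec_applications}

\begin{proof}[Proof of Corollary \ref{cor_iff}]
Suppose that $A=\{c\}$, and let $\chi$ be a finite coloring. Apply Corollary \ref{cor_triple} to the coloring $n\mapsto\chi(cn)$. With $x'=cx$, the set $\{x'+cy,x'y,x'y^k\}$ is monochromatic for $\chi$.

Now suppose that $c,c'\in A$ are distinct. Choose a prime $p$ not dividing $cc'(c-c')$, and let $v$ be the $p$-adic valuation. Color $n$ by its last non-zero digit in base $p$, by whether $v(n)=0$, and, if $v(n)>0$, by $\lfloor\log_{3/2}v(n)\rfloor$ modulo $2k$. There are three cases.
\begin{itemize}
\item If $v(x)>v(y)$, then $x+cy$ and $x+c'y$ have different last non-zero digits.
\item If $v(x)=v(y)=0$, then $v(xy)=0$. In a monochromatic configuration $x+cy$ and $x+c'y$ would also have valuation $0$, and their last digits would differ.
\item If $v(x)\leq v(y)$ and $v(y)>0$, then $v(xy^k)/v(xy)\in[3/2,k]$. The two integer parts differ by at least $1$ and at most $2k-1$, so $xy$ and $xy^k$ have different colors.\qedhere
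\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_equation}]
By Corollary \ref{cor_triple} there are $x,y>2$ such that $a=x+y$, $b=xy$ and $c=xy^2$ have one color. Then $a<b<c$ and $abc=x^3y^3+x^2y^4=b^3+c^2$.
\end{proof}

\section{Open questions}

Two extensions of Corollary \ref{cor_triple} are beyond our argument.

\begin{question}
Is the family $\{x,y,x+y,xy,xy^2\}$ Ramsey?
\end{question}

Once $x$ and $y$ are present, the color of the sum can no longer be replaced by a locally periodic function. The identity $(x+y)^2=x^2+2xy+y^2$ is one reason.

\begin{question}
Is the family $\{x+y,xy,xy^2,xy^3\}$ Ramsey?
\end{question}

With two exponents, the pigeonhole principle lets us place the high powers in $x$ before the leading block of $y$, as (E4) requires. With three exponents one would use the Hales--Jewett theorem at that step, and it gives no such control of the order.

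\end{document}
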